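\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\PIexp}{PIexp}

\begin{document}

\title[A short proof of the formulas for the PI-exponent]{A short proof of
the formulas for the PI-exponent of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short self-contained proof of M.\,V.~Zaicev's formula for the
PI-exponent of a finite dimensional Lie algebra, of its version for $H$-nice
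algebras, and of its modification due to A.\,S.~Gordienko. The upper bound
for the codimensions comes from a root decomposition and the lower bound from
products of traces. Neither representations of symmetric groups nor
multialternating or central polynomials are needed. The two bounds hold for
every finite dimensional $H$-module Lie algebra of characteristic $0$ with an
$H$-invariant solvable radical. As consequences, we recover Gordienko's
formula for algebras whose solvable radical is nilpotent and show that no
action by derivations, and no rational action of a connected algebraic group
by automorphisms, changes the PI-exponent.
\end{abstract}

\maketitle

\section{Introduction}

M.\,V.~Zaicev~\cite{ZaiLie} showed that the PI-exponent of a finite
dimensional Lie algebra $L$ of characteristic $0$ is an integer, and
expressed it through annihilators of irreducible factors of the adjoint
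module. A.\,S.~Gordienko carried this over to actions of finite
groups~\cite{GorG} and then to $H$-nice algebras, $H$ being a Hopf
algebra~\cite{GorH}. The resulting expression $d(L,H)$ contains a condition
on all complements of a certain kind. The theorem that gives~\cite{GorFormula}
its title, \cite[Theorem~2]{GorFormula}, says that one suitable choice of
complements is enough: the exponent equals a modified expression $d'(L,H)$.

The proof in~\cite{GorFormula} takes the upper bound from~\cite{GorH} and
obtains the lower bound by running \cite[Section~6]{GorH} again with changes.
It therefore depends on a polynomial bound for the multiplicities in the
cocharacters, on an analysis of the Young diagrams that occur, and on the
construction and gluing of polynomials with many alternating sets of
variables. Later work~\cite{Janssens} uses the same scheme.

Here we prove the equalities $\PIexp^H(L)=d(L,H)=d'(L,H)$
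(Theorem~\ref{TheoremFormula}) without these tools. In
Subsection~\ref{SubsectionLinked} we define a third number $\delta(L,H)$,
which involves no complements. In Section~\ref{SectionBounds} we show, by
estimating dimensions of spaces of multilinear maps, that the codimensions
grow as $\delta(L,H)^n$. In Section~\ref{SectionComparison} we check that
$\delta\leqslant d\leqslant d'\leqslant\delta$. Only textbook facts are used
without proof.

The remaining theorems of~\cite{GorFormula} are deduced in
Sections~\ref{SectionDer} and~\ref{SectionRN}. In two respects we get more
than is stated there. The analog of Amitsur's conjecture requires only the
$H$-invariance of the solvable radical (Theorem~\ref{TheoremGrowth}). Also,
the differential exponent equals the ordinary one for an arbitrary acting Lie
algebra (Theorem~\ref{TheoremDer}). For associative algebras the latter
equality is due to A.\,S.~Gordienko and M.\,V.~Kochetov~\cite{GorKoch} when
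the acting algebra is semisimple, and to C.~Rizzo~\cite{Rizzo} in general.

Several ideas are borrowed. The definition of $\delta$ is modelled on
Zaicev's formula and on the Giambruno--Zaicev formula for associative
algebras~\cite[Chapter~6]{ZaiGia}. Saturating a nonzero product with radical
elements, as in Lemma~\ref{LemmaEntries}, is a standard device, used for
instance in~\cite[Lemma~5]{GorFormula}. Identity~\eqref{EqTrace} underlies
Yu.\,P.~Razmyslov's method of absorbing traces~\cite{Razmyslov}. The earlier
proofs apply that method to an alternating polynomial, which has to be
constructed first, while we apply it to the determinant on a module.
Lemma~\ref{LemmaGram} is a weak form of an estimate of A.~Regev~\cite{Regev}.
In Section~\ref{SectionComparison}, Step~2 follows
\cite[Lemmas~1 and~2]{GorFormula}, and the inclusion of radicals proved in
Step~3 is also used in that paper.

\section{$H$-module Lie algebras and their codimensions}

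Throughout, $F$ is a field of characteristic $0$, $H$ is a Hopf algebra over
$F$ with antipode $\mathcal S$, and $L$ is an \textit{$H$-module Lie algebra}
of finite dimension $\ell$. Thus $L$ is a Lie algebra and an $H$-module, and,
in Sweedler's notation,
\begin{equation}\label{EqModule}
h[a,b]=[h_{(1)}a,h_{(2)}b]\qquad (h\in H,\ a,b\in L).
\end{equation}
We write $R$ for the solvable radical of $L$ and $N$ for its largest
nilpotent ideal, and recall that $[L,R]\subseteq N$. Long commutators are
left-normed. An \textit{$H$-ideal} is an $H$-invariant ideal.

The rule $(h\cdot\psi)(v)=h_{(1)}\psi((\mathcal Sh_{(2)})v)$ makes
$\End_F(L)$ an associative $H$-module algebra. The antipode axiom gives
\begin{equation}\label{EqEnd}
h\cdot\ad a=\ad(ha),\qquad h\,\psi(v)=(h_{(1)}\cdot\psi)(h_{(2)}v).
\end{equation}

Let $W_n$ be the span of the $n$-linear maps $L^n\to L$ of the form
$$(x_1,\dots,x_n)\mapsto[h_1x_{\sigma(1)},\dots,h_nx_{\sigma(n)}],
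\qquad h_i\in H,\ \sigma\in S_n.$$
This is the space of multilinear Lie $H$-polynomials of degree $n$ taken
modulo the $H$-identities of $L$. Hence $c_n^H(L):=\dim W_n$ is the usual
$n$th \textit{$H$-codimension}. The \textit{Hopf PI-exponent} is
$\PIexp^H(L):=\lim_{n\to\infty}\sqrt[n]{c_n^H(L)}$, and the analog of
Amitsur's conjecture asserts that it exists and is an integer. For $H=F$ we
get the ordinary $c_n(L)$ and $\PIexp(L)$. A group $G$ acting by
automorphisms corresponds to $H=FG$, and a Lie algebra $\mathfrak g$ acting
by derivations to $H=U(\mathfrak g)$.

By~\eqref{EqModule} and the Jacobi identity, $W_n$ contains every multilinear
expression built from $x_1,\dots,x_n$ by commutators and operators from $H$.
The space $W_{n+1}$ is spanned by the maps $[f,hx_i]$ where $f\in W_n$
depends on the variables other than $x_i$. Since the image of $H$ in
$\End_F(L)$ has dimension at most $\ell^2$,
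\begin{equation}\label{EqShift}
c^H_{n+1}(L)\leqslant(n+1)\ell^2c^H_n(L).
\end{equation}

The formation of $W_n$ and of $R$ commutes with extensions of the base field.
For this reason $F$ is assumed to be algebraically closed unless the contrary
is stated.

\section{Three formulas for the Hopf PI-exponent}

\subsection{The formulas of Zaicev and Gordienko}\label{SubsectionNice}

Following~\cite{GorH}, call $L$ \textit{$H$-nice} if it is semisimple or has
the following four properties.
\begin{enumerate}
\item[(N1)] Both $N$ and $R$ are $H$-invariant.
\item[(N2)] $L=B\oplus R$ for an $H$-invariant semisimple subalgebra $B$.
\item[(N3)] If $W\subseteq L$ is an $H$-submodule and $A_1$ is an associative
$H$-module subalgebra of $\End_F(W)$, then the Jacobson radical $J(A_1)$ is
$H$-invariant and is complemented in $A_1$ by an $H$-invariant semisimple
subalgebra.
\item[(N4)] Let $L_0$ be an $H$-invariant Lie subalgebra of
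$\mathfrak{gl}(L)$ satisfying~\eqref{EqModule}. If $L$ is completely
reducible under $L_0$, then it is completely reducible under $H$ and $L_0$
together.
\end{enumerate}

Let $L$ be $H$-nice. Fix $B$ and an $H$-submodule $S$ with $R=S\oplus N$ and
$[B,S]=0$. (By Weyl's theorem and (N4) for $\ad B$, the ideal $N$ has a
complement $S$ in $R$ invariant under $H$ and $B$, and then
$[B,S]\subseteq S\cap N=0$.) Let $A_0$ be the associative algebra generated
by $\ad S$, and fix a decomposition $A_0=\tilde A_0\oplus J(A_0)$ as in (N3).
For semisimple $L$ we have $B=L$, $S=0$, $A_0=0$.

Take $H$-ideals $J_k\subseteq I_k$, $1\leqslant k\leqslant r$, such that each
$I_k/J_k$ is irreducible under $H$ and $L$ together. For subspaces $T_k$ with
$I_k=J_k\oplus T_k$ consider the property
\begin{equation}\label{EqLink}
\bigl[[T_1,\underbrace{L,\dots,L}_{q_1}],\dots,
[T_r,\underbrace{L,\dots,L}_{q_r}]\bigr]\ne0
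\quad\text{for some }q_1,\dots,q_r\geqslant0.
\end{equation}
The numbers $d(L,H)$ and $d'(L,H)$ are the maxima of
$$\dim\frac{L}{\Ann(I_1/J_1)\cap\dots\cap\Ann(I_r/J_r)},$$
where $\Ann$ is the annihilator in $L$, over all such families that satisfy,
respectively,
\begin{enumerate}
\item[(Z)] \eqref{EqLink} holds for \textit{every} choice of complements
$T_k$ invariant under $H$ and $\ad B$;
\item[(Z$'$)] \eqref{EqLink} holds for \textit{some} choice of complements
$T_k$ invariant under $H$, $\ad B$, and $\tilde A_0$.
\end{enumerate}
Here and below the empty family is allowed and gives the value $0$.

\begin{theorem}[{\cite[Theorems 1 and 2]{GorFormula}}]\label{TheoremFormula}
If $L$ is an $H$-nice Lie algebra over an algebraically closed field of
characteristic $0$, then $$\PIexp^H(L)=d(L,H)=d'(L,H).$$
\end{theorem}

The proof is completed in Section~\ref{SectionComparison}.

\subsection{A formula without complements}\label{SubsectionLinked}

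Now $L$ need not be $H$-nice. Let $A\subseteq\End_F(L)$ be the unital
associative algebra generated by $\ad L$ and the operators from $H$, and put
$\mathfrak r:=J(A)$. The $A$-submodules of $L$ are the $H$-ideals. For an
$H$-invariant subspace $T$, the submodule $AT$ is the sum of all the spaces
$[T,L,\dots,L]$. So for $H$-invariant $T_k$ property~\eqref{EqLink} just says
that
\begin{equation}\label{EqLinkA}
[AT_1,\dots,AT_r]\ne0.
\end{equation}

A \textit{factor} is a composition factor of the $A$-module $L$, taken up to
isomorphism. There are at most $\ell$ factors. As $L$ is a faithful module,
$\mathfrak r$ consists of the elements that annihilate all factors, and
$A/\mathfrak r\cong\bigoplus_M\End_F(M)$, the sum being over the factors $M$.
Fix a basis in each factor $M$, lift the matrix unit $E_{11}$ of the summand
$\End_F(M)$ to an idempotent $e_M\in A$, and define the $H$-ideal
$$K(M):=Ae_ML.$$

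\begin{lemma}\label{LemmaFactors}
Let $M$ be a factor and let $P$ be an $H$-ideal.
\begin{enumerate}
\item $\Ann M$ is an $H$-ideal.
\item If $PM\ne M$, then $P\subseteq\Ann M$. In particular, $\Ann M$ contains
all nilpotent $H$-ideals.
\item $K(M)\subseteq P$ if and only if $M$ is not a composition factor of
$L/P$. In particular, $K(M)$ is nonzero and does not depend on the choice of
$e_M$.
\item Every irreducible quotient of the $A$-module $K(M)$ is isomorphic
to~$M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the first equality in~\eqref{EqEnd}, and (2) holds
because $PM$ is an $A$-submodule of $M$. The inclusion in (3) means that
$e_M$ annihilates $L/P$, and an idempotent annihilates a module exactly when
it annihilates all its composition factors. Finally, $K(M)=Ae_MK(M)$, so
$e_M$ annihilates no nonzero quotient of $K(M)$. This gives (4).
\end{proof}

Call a sequence of factors $M_1,\dots,M_r$, with repetitions allowed,
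\textit{linked} if $[K(M_1),\dots,K(M_r)]\ne0$. Put
$$\delta=\delta(L,H):=\max_{M_1,\dots,M_r\text{ linked}}\
\dim\frac{L}{\Ann M_1\cap\dots\cap\Ann M_r}.$$
A single factor is always linked. Hence $\delta=0$ if and only if $L$
annihilates all factors, that is, if and only if $L$ is nilpotent. In that
case $c_n^H(L)=0$ for large $n$.

\begin{theorem}\label{TheoremGrowth}
Suppose that $L$ is not nilpotent and $R$ is $H$-invariant. Then for some
$C_1,C_2>0$ and $r_1,r_2\in\mathbb R$
$$C_1n^{r_1}\delta^n\leqslant c_n^H(L)\leqslant C_2n^{r_2}\delta^n
\quad\text{for all }n\in\mathbb N.$$
\end{theorem}

\begin{corollary}
Over any field of characteristic $0$, the same bounds hold with $\delta$
computed over the algebraic closure. In particular, $\PIexp^H(L)=\delta$
whenever $R$ is $H$-invariant.
\end{corollary}

\section{Growth of codimensions}\label{SectionBounds}

In this section we prove Theorem~\ref{TheoremGrowth}, so $\delta\geqslant1$.

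\subsection{Upper bound}

We use Jacobson's form of Engel's theorem \cite[Chapter~II,
Section~2]{Jacobson}: if a set of nilpotent operators on a finite dimensional
space is closed under commutators, then the associative algebra it generates
is nilpotent.

\begin{lemma}\label{LemmaUpper}
$c_n^H(L)\leqslant 2^\ell\ell^{\ell+1}(n+1)^\ell\delta^n$ for all
$n\in\mathbb N$.
\end{lemma}
\begin{proof}
Let $P$ be the intersection of the annihilators of a linked sequence, and let
$Y\subseteq\{1,\dots,n\}$, $|Y|\leqslant\ell$. Denote by $W(P,Y)$ the space
of $n$-linear maps $L^n\to L$ that vanish as soon as $x_i\in P$ for some
$i\notin Y$. Then
$$\dim W(P,Y)=\ell^{|Y|+1}(\dim L/P)^{n-|Y|}\leqslant\ell^{\ell+1}\delta^n.$$
There are at most $2^\ell(n+1)^\ell$ pairs $(P,Y)$, so it suffices to show
that $W_n$ lies in $\widetilde W:=\sum_{P,Y}W(P,Y)$. The space $\widetilde W$
is stable under permutations of the variables and, since each $P$ is
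$H$-invariant, under the substitutions $x_i\mapsto hx_i$. Thus we only have
to prove that the single map $[x_1,\dots,x_n]$ belongs to $\widetilde W$.

Let $\mathfrak c$ be a Cartan subalgebra of $L$ and let
$L=\bigoplus_{\alpha\in\mathfrak c^*}L^\alpha$ be the decomposition into
generalized weight spaces. Recall that $L^0=\mathfrak c$ and
$[L^\alpha,L^{\alpha'}]\subseteq L^{\alpha+\alpha'}$
\cite[Chapter~III]{Jacobson}. If $\pi_\alpha$ is the projection onto
$L^\alpha$, then $[x_1,\dots,x_n]$ is a sum of maps
$$f=[\pi_{\alpha_1}x_1,\dots,\pi_{\alpha_n}x_n].$$
Fix one with $f\ne0$. By Lemma~\ref{LemmaFactors}(3), the quotient of $L$ by
the sum of those $K(M)$ for which $\alpha$ is a weight of $M$ does not have
the weight $\alpha$. So this sum contains $L^\alpha$. Since
$[L^{\alpha_1},\dots,L^{\alpha_n}]\ne0$, there is therefore a linked sequence
$M_1,\dots,M_n$ such that $\alpha_i$ is a weight of $M_i$. Put
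$P:=\bigcap_i\Ann M_i$. Each $\alpha_i$ vanishes on $P\cap\mathfrak c$, so
all $L^{\alpha_i}$ lie in the subalgebra
$$Q:=\bigoplus_{\alpha(P\cap\mathfrak c)=0}L^\alpha.$$

The ideal $P\cap Q$ of $Q$ is spanned by the union of the sets
$P\cap L^\alpha$ with $\alpha(P\cap\mathfrak c)=0$, and this union is closed
under commutators. Its elements act on $Q$ nilpotently: for $\alpha\ne0$
because they shift the weights, and for $\alpha=0$ by the definition of $Q$.
By Jacobson's theorem $P\cap Q$ is nilpotent. The terms of its lower central
series are ideals of $Q$. Hence a commutator of elements of $Q$ with more
than $\ell$ entries from $P$ is zero.

Choose a projection $\theta$ of $L$ onto $P$ that commutes with all
$\pi_\alpha$. Substitute $x_i=\theta x_i+(1-\theta)x_i$ in $f$ and expand.
For a given term let $Y$ be the set of positions where $\theta x_i$ was
taken. The term is zero if $|Y|>\ell$, and it lies in $W(P,Y)$ otherwise.
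Thus $f\in\widetilde W$.
\end{proof}

\subsection{Lower bound}

Fix a linked sequence $M_1,\dots,M_r$ such that $U:=L/\bigcap_k\Ann M_k$ has
dimension $\delta$. Write $e_k:=e_{M_k}$ and $m_k:=\dim M_k$. For $a\in A$
let $\chi^k_{ij}(a)$ be the $(i,j)$ entry of the matrix of $a$ on $M_k$.

A \textit{word} is a product, possibly empty, of operators $\ad(hx_i)$,
$h\in H$. Let $\mathcal E_n$ be the span of the $n$-linear forms $L^n\to F$
\begin{equation}\label{EqEntries}
g=\prod_{k=1}^r\ \prod_{s=1}^{m_k}\chi^k_{i_{ks}j_{ks}}(w_{ks}),
\end{equation}
where the words $w_{ks}$ together contain each of $x_1,\dots,x_n$ exactly
once. Note that the number of matrix entries in~\eqref{EqEntries} does not
depend on $n$. We first compare $\dim\mathcal E_n$ with $c_n^H(L)$, and then
show that it is large.

\begin{lemma}\label{LemmaEntries}
There are $C>0$ and $t\in\mathbb N$ such that
$\dim\mathcal E_n\leqslant Cn^tc_n^H(L)$ for all $n\in\mathbb N$.
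\end{lemma}
\begin{proof}
The sequence is linked and $\mathfrak r$ is nilpotent, so we can choose
$p_1,\dots,p_r\geqslant0$ with the largest possible sum such that
$$[Ae_1\mathfrak r^{p_1}L,\dots,Ae_r\mathfrak r^{p_r}L]\ne0
\qquad(\mathfrak r^0:=A).$$
Take $a_k\in A$ and $v_k\in e_k\mathfrak r^{p_k}L$ with
$v:=[a_1v_1,\dots,a_rv_r]\ne0$. For $b\in A$ we have
$e_kbe_k-\chi^k_{11}(b)e_k\in e_k\mathfrak r$, whence
$e_kbv_k\in\chi^k_{11}(b)v_k+e_k\mathfrak r^{p_k+1}L$. By the maximality of
$\sum_kp_k$,
\begin{equation}\label{EqScalar}
[a_1e_1b_1v_1,\dots,a_re_rb_rv_r]=\chi^1_{11}(b_1)\cdots\chi^r_{11}(b_r)\,v
\quad\text{for all }b_k\in A.
\end{equation}

Fix elements $E^k_{ij}\in A$ acting on $M_k$ as the matrix units. Then
$$\chi^k_{i_1j_1}(w_1)\cdots\chi^k_{i_mj_m}(w_m)=
\chi^k_{11}\bigl(E^k_{1i_1}w_1E^k_{j_1i_2}w_2\cdots w_mE^k_{j_m1}\bigr).$$
So, for $g$ as in~\eqref{EqEntries}, the map $g(x_1,\dots,x_n)v$ is the left
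side of~\eqref{EqScalar} where $b_k$ is a product of $m_k$ words and $m_k+1$
elements $E^k_{ij}$.

Fix a basis of $L$ and expand the vectors $v_k$ in it. Write each of the
finitely many operators $a_ke_k$ and $E^k_{ij}$, once and for all, as a
polynomial in operators from $H$ and operators $\ad y$ with $y$ in the basis.
Then $gv$ becomes a linear combination of maps
$f(x_1,\dots,x_n,y_1,\dots,y_j)$, where $f\in W_{n+j}$, the $y_i$ are basis
vectors, and $j$ is at most a constant $t$ that depends neither on $g$ nor on
$n$. As $g\mapsto gv$ is injective, \eqref{EqShift} gives
\[
\dim\mathcal E_n\leqslant\sum_{j=0}^t\ell^jc^H_{n+j}(L)
\leqslant(t+1)\ell^{3t}(n+t)^tc^H_n(L).\qedhere
\]
\end{proof}

Choose a composition series of each $M_k$ as an $L$-module, ignoring $H$.
Let $V_1,\dots,V_m$ be all the quotients of these series. A \textit{trace} is
a function $\tr_{V_j}(w)$ where $w$ is a word.

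\begin{lemma}\label{LemmaTraces}
A product of any number of traces in which each of $x_1,\dots,x_n$ occurs
exactly once belongs to $\mathcal E_n$.
\end{lemma}
\begin{proof}
Let $V=V_j$ come from $M_k$, and let $s=\dim V$. For every operator $w$ on
$V$ and all $u_1,\dots,u_s\in V$,
\begin{equation}\label{EqTrace}
\tr_V(w)\det(u_1,\dots,u_s)=\sum_{i=1}^s\det(u_1,\dots,wu_i,\dots,u_s).
\end{equation}
Start with a basis $u_1,\dots,u_s$ of determinant $1$ and
apply~\eqref{EqTrace} repeatedly. A product $\tr_V(w_1)\cdots\tr_V(w_p)$
becomes a sum of determinants $\det(w'_1u_1,\dots,w'_su_s)$, where the words
$w'_i$ are products of $w_1,\dots,w_p$ and each of the latter is used exactly
once. Such a determinant is a linear combination of products of $s$
coordinates, one from each vector $w'_iu_i$. Since $V$ is a subquotient of
$M_k$, a coordinate of $w'_iu_i$ is a fixed linear combination of the entries
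of $w'_i$ on $M_k$.

Do this for every $V_j$ and multiply the results. The dimensions of the $V_j$
that come from $M_k$ add up to $m_k$, so we get a linear combination of
forms~\eqref{EqEntries}.
\end{proof}

The $H$-invariance of $R$ enters only in the next lemma.

\begin{lemma}\label{LemmaForm}
There is a nondegenerate symmetric bilinear form $\beta(x,y)$ on $U$ that is
a linear combination of the forms $\tr_{V_j}(\ad x\,\ad y)$ and
$\tr_{V_i}(\ad hx)\tr_{V_j}(\ad h'y)$, $h,h'\in H$.
\end{lemma}
\begin{proof}
The nilpotent $H$-ideal $[L,R]$ annihilates all $M_k$. Hence the image $Z$ of
$R$ in $U$ is central, and $U=[U,U]\oplus Z$ with $[U,U]$ semisimple. Both
summands are $H$-invariant. The form
$\beta_0(x,y):=\sum_j\tr_{V_j}(\ad x\,\ad y)$ is the trace form of the
faithful $U$-module $\bigoplus_kM_k$. By Cartan's criterion it is
nondegenerate on $[U,U]$, and by invariance $\beta_0([U,U],Z)=0$.

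The linear forms $x\mapsto\tr_{V_j}(\ad hx)$ on $U$ vanish on $[U,U]$. Their
common kernel $Z_0$ in $Z$ is an $H$-ideal of $U$. By Schur's lemma $Z$ acts
on each $V_j$ by scalars, so $Z_0$ annihilates all $V_j$. Thus
$Z_0M_k\ne M_k$ for all $k$, and $Z_0=0$ by Lemma~\ref{LemmaFactors}(2).
Therefore these linear forms span the dual space of $U/[U,U]\cong Z$. Adding
a linear combination of their products to $\beta_0$, we can replace its
restriction to $Z$ by any nondegenerate symmetric form, without changing the
values in which one argument is in $[U,U]$.
\end{proof}

\begin{lemma}\label{LemmaGram}
The forms $g_\sigma:=\prod_{i=1}^p\beta(x_i,x_{p+\sigma(i)})$,
$\sigma\in S_p$, span a space of dimension at least
$\delta^{2p}/(p+1)^{\delta^2}$.
\end{lemma}
\begin{proof}
List the values of $g_\sigma$ on all $2p$-tuples of vectors from an
orthonormal basis of $U$. We get vectors of zeros and ones. Their rank over
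$F$ is the same as over $\mathbb R$, and so equals the rank of their real
Gram matrix $X$. Here $X_{\sigma\tau}=\delta^{\cyc(\tau\sigma^{-1})}$, where
$\cyc$ is the number of cycles. Recall that
$\sum_{\sigma\in S_p}z^{\cyc\sigma}=z(z+1)\cdots(z+p-1)$. The
Cauchy--Schwarz inequality for the nonzero eigenvalues of $X$ gives
\[
\rank X\geqslant\frac{(\tr X)^2}{\tr X^2}
=\frac{(p!\,\delta^p)^2}{p!\sum_\sigma\delta^{2\cyc\sigma}}
=\frac{\delta^{2p}}{\binom{p+\delta^2-1}{p}}
\geqslant\frac{\delta^{2p}}{(p+1)^{\delta^2}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremGrowth}]
Lemma~\ref{LemmaUpper} is the upper bound. By Lemmas~\ref{LemmaTraces}
and~\ref{LemmaForm}, the forms $g_\sigma$, regarded as forms on $L$, belong
to $\mathcal E_{2p}$. Now Lemmas~\ref{LemmaEntries} and~\ref{LemmaGram} give
the lower bound for even $n$. For odd $n$ it follows from~\eqref{EqShift}.
\end{proof}

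\section{Comparison of the formulas}\label{SectionComparison}

\begin{proof}[Proof of Theorem~\ref{TheoremFormula}]
The solvable radical of an $H$-nice algebra is $H$-invariant, so
$\PIexp^H(L)=\delta$. We prove three inequalities.

\smallskip
\textit{Step 1: $\delta\leqslant d(L,H)$.}
Let $M_1,\dots,M_r$ be linked. Since $K(M)=\sum_{u\in L}Ae_Mu$, there are
$u_k\in L$ such that the $H$-ideals $I_k:=Ae_{M_k}u_k$ satisfy
$[I_1,\dots,I_r]\ne0$. Put $J_k:=\mathfrak rI_k$. The module $I_k/J_k$ is a
nonzero quotient of $Ae_{M_k}/\mathfrak re_{M_k}\cong M_k$. Thus
$I_k/J_k\cong M_k$, and $J_k$ is the only maximal submodule of $I_k$.
Consequently $AT_k=I_k$ for every complement $T_k$ of $J_k$ in $I_k$.
By~\eqref{EqLinkA}, condition (Z) holds.

\smallskip
\textit{Step 2: $d(L,H)\leqslant d'(L,H)$.}
It is enough to show that complements of the kind required in (Z$'$) always
exist, for then (Z) implies (Z$'$). If $L$ is semisimple, take
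$T_k=I_k\cap\Ann J_k$, which is an $H$-ideal by~\eqref{EqEnd}.

Suppose that (N1)--(N4) hold. By Lie's theorem $A_0$ is triangular in some
basis. So the semisimple algebra $\tilde A_0$ is commutative, and hence
diagonalizable. It commutes with $\ad B$ because $[B,S]=0$. Applying Weyl's
theorem to its common eigenspaces, we see that $L$ is completely reducible
under the $H$-invariant Lie algebra $L_0:=\ad B+\tilde A_0$. This algebra
satisfies~\eqref{EqModule}: on $\ad B$ by~\eqref{EqEnd}, while both sides
vanish if one argument is in $\tilde A_0$. As $L_0\subseteq A$, the ideals
$I_k$ and $J_k$ are $L_0$-submodules, and (N4) provides the complements.

\smallskip
\textit{Step 3: $d'(L,H)\leqslant\delta$.}
Let $M$ be any factor. By Lemma~\ref{LemmaFactors}(2), $NM=0$. Since
$[L,S]\subseteq N$, the actions of $A_0$ and $L$ on $M$ commute, and
$J(A_0)M$ is an $L$-submodule. It is $H$-invariant by~\eqref{EqEnd}, and it
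is proper because $J(A_0)$ is nilpotent. Hence it is zero. Thus $\ad N$ and
$J(A_0)$ lie in $\mathfrak r$. As $L=B\oplus S\oplus N$, we get
$A=A'+\mathfrak r$, where $A'$ is generated by $\ad B$, $\tilde A_0$, and the
operators from $H$. Therefore the factors remain irreducible and pairwise
non-isomorphic as $A'$-modules.

Now let $I_k$, $J_k$, $T_k$ be as in (Z$'$), and put $M_k:=I_k/J_k$. The
$A'$-module $T_k$ is isomorphic to $M_k$, which is not a composition factor
of $L/K(M_k)$ over $A$, and hence not over $A'$. So $T_k\subseteq K(M_k)$.
By~\eqref{EqLinkA} the sequence $M_1,\dots,M_r$ is linked.
\end{proof}

\section{Derivations and connected groups}\label{SectionDer}

The following theorem contains \cite[Theorems 3--5]{GorFormula}, where it is
assumed, respectively, that $L$ is $U(\mathfrak g)$-nice, that $\mathfrak g$
is finite dimensional semisimple, and that $G$ is reductive.

\begin{theorem}\label{TheoremDer}
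Let $L$ be a finite dimensional Lie algebra over any field $F$ of
characteristic $0$. Then $\PIexp^H(L)=\PIexp(L)$ in each of the following
cases:
\begin{enumerate}
\item $H=U(\mathfrak g)$ for a Lie algebra $\mathfrak g$ acting on $L$ by
derivations;
\item $F$ is algebraically closed and $H=FG$ for a connected affine algebraic
group $G$ acting on $L$ rationally by automorphisms.
\end{enumerate}
\end{theorem}
\begin{proof}
We may take $F$ algebraically closed. Let $\Gamma$ be the identity component
of $\Aut(L)$. Its Lie algebra consists of all derivations of $L$
\cite[Section~13.2]{Humphreys}, and it contains the image of $G$. So in both
cases every $\Gamma$-invariant subspace of $L$ is $H$-invariant. This applies
to $R$, and Theorem~\ref{TheoremGrowth} is available. Since
$c_n(L)\leqslant c_n^H(L)$, it remains to show that
$\delta(L,H)\leqslant\delta(L,F)$.

For a composition factor $V$ of the $L$-module $L$, let $K_0(V)$ be the ideal
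$K(V)$ formed for the trivial Hopf algebra $F$. Automorphisms of $L$ permute
the finitely many ideals $\Ann V$ and, by Lemma~\ref{LemmaFactors}(3), the
finitely many ideals $K_0(V)$. The connected group $\Gamma$ fixes each of
them, so they are $H$-ideals.

Let $M_1,\dots,M_r$ be linked for $H$, and let $V_k$ be an irreducible
quotient of the $L$-module $M_k$. Then $(\Ann V_k)M_k\ne M_k$, so
$\Ann V_k=\Ann M_k$ by Lemma~\ref{LemmaFactors}(2). Since $V_k$ does not
occur in $L/K_0(V_k)$, neither does $M_k$. Hence $K(M_k)\subseteq K_0(V_k)$.
Thus $V_1,\dots,V_r$ is linked for $F$ and has the same annihilators.
\end{proof}

\section{Lie algebras whose solvable radical is nilpotent}\label{SectionRN}

The codimension bounds in \cite[Theorem~6]{GorFormula} are the case $R=N$ of
Theorem~\ref{TheoremGrowth} and its corollary. We finish by deriving the
formula for the exponent given there.

\begin{theorem}[{\cite[Theorem~6]{GorFormula}}]
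Suppose that $F$ is algebraically closed and that $R=N$ is $H$-invariant.
Let $L/N=B_1\oplus\dots\oplus B_q$ be a decomposition into $H$-simple
$H$-ideals, let $\pi\colon L\to L/N$ be the projection, and let
$\varkappa\colon L/N\to L$ be a Lie algebra homomorphism with
$\pi\varkappa=\id$. Then $\PIexp^H(L)$ is the maximum of
$\dim(B_{i_1}\oplus\dots\oplus B_{i_r})$ over all sequences of distinct
indices such that~\eqref{EqLink} holds for $T_k=H\varkappa(B_{i_k})$.
\end{theorem}
\begin{proof}
Denote this maximum by $d_0$ and put $D_i:=A\varkappa(B_i)$.
By~\eqref{EqLinkA}, the condition on the indices reads
$[D_{i_1},\dots,D_{i_r}]\ne0$. We show that $d_0=\delta$.

Each $B_i$ is a factor, with annihilator $\pi^{-1}(\bigoplus_{j\ne i}B_j)$.
It does not occur in $L/K(B_i)$, so $\varkappa(B_i)\subseteq K(B_i)+N$. The
image of $\varkappa(B_i)$ in $L/K(B_i)$ is then both nilpotent and
semisimple, hence zero. Thus $D_i\subseteq K(B_i)$, and $d_0\leqslant\delta$.

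Conversely, let $M_1,\dots,M_r$ be linked and let
$P:=\bigcap_k\Ann M_k\ne L$. The $H$-ideal $P$ contains $N$, so
$P/N=\bigoplus_{i\notin\Lambda}B_i$ for a nonempty set of indices $\Lambda$.
For each $i\in\Lambda$ there is $k$ with $D_iM_k\ne0$. For this $k$ we have
$K(M_k)=[K(M_k),D_i]$, since otherwise $D_i$ would annihilate an irreducible
quotient of $K(M_k)$, contrary to Lemma~\ref{LemmaFactors}(4).

Substitute these equalities one after another in $[K(M_1),\dots,K(M_r)]$. We
obtain a nonzero commutator of ideals with one entry $D_i$ for each
$i\in\Lambda$. Deleting the entries $K(M_k)$ can only enlarge it, because
$[I,I']\subseteq I\cap I'$ for any ideals $I$, $I'$. By the Jacobi identity,
$[D_{i_1},\dots,D_{i_s}]\ne0$ for some ordering $i_1,\dots,i_s$ of $\Lambda$.
Therefore $\dim L/P=\sum_{i\in\Lambda}\dim B_i\leqslant d_0$.
\end{proof}

\end{document}
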